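\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}^{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ii}{\mathbf{i}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Finiteness of interval projections of self-similar sets:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that a self-similar $1$-set in $\R^{d}$ which lies in no hyperplane projects onto an interval in only finitely many directions. Farkas proved this in the plane for sets that are strongly separated or generated by homotheties. Our argument needs neither assumption, and the only theorem it quotes is Vitali's covering theorem.
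\end{abstract}

\section{Introduction}

\subsection{Overview}

By Marstrand's theorem \cite{Marstrand}, almost every orthogonal projection of a planar Borel set of Hausdorff dimension greater than $1$ has positive length. Below dimension $1$ no projection does. On the borderline lie the \emph{$1$-sets}, that is, the Borel sets $K$ with $0<\HH(K)<\infty$, where $\HH$ is one-dimensional Hausdorff measure. Besicovitch \cite{Besicovitch} showed that a purely unrectifiable $1$-set projects onto a null set in almost every direction. The exceptional directions may nevertheless be dense, even for a self-similar set, as Kenyon \cite{Kenyon} found for the one-dimensional Sierpinski triangle.

Much more is required of a direction if the whole projection is to be an interval. Self-similar sets with this property in all directions appear in the work of Falconer and Fraser \cite{FF} on visible parts; see also Lai and Patil \cite{LP}. Farkas \cite{Farkas} proved that a planar self-similar $1$-set, not lying in a line, has only finitely many such directions, provided that it satisfies the strong separation condition or is generated by homotheties. He shows that the set of these directions is compact and that each of its points is isolated. Isolation is obtained from a case analysis of two pieces of the set whose projections are adjacent, together with results of \cite{linim} on the measure of projections. For homotheties, the two pieces are found using Besicovitch's theorem and an extension of Mattila's theorem \cite{Mattila} on the unrectifiability of self-similar sets.

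We keep Farkas's plan of excluding an accumulation point, but carry it out differently. Rescale every interval projection so that its image is $[0,1]$. All the resulting functions assign the same length to the image of any given compact subset. A difference quotient then shows, in a few lines, that they cannot accumulate. One argument thus covers both of Farkas's cases, as well as arbitrary rotations, overlaps and ambient dimensions. Two examples close the paper.

\subsection{Definitions and notations}

Let $S_{1},\dots,S_{m}$ be contracting similarities of $\R^{d}$, written as $S_{i}(x)=r_{i}T_{i}x+v_{i}$ with $0<r_{i}<1$ and $T_{i}$ orthogonal. They generate a \emph{self-similar set}, the unique nonempty compact set $K$ with $K=\bigcup_{i}S_{i}(K)$. The \emph{strong separation condition} (SSC) says that this union is disjoint. The map $S_{i}$ is a \emph{homothety} if $T_{i}=\pm I$. For a word $\ii=(i_{1},\dots,i_{k})$, $k\geq1$, put
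\[
r_{\ii}=r_{i_{1}}\cdots r_{i_{k}},\qquad T_{\ii}=T_{i_{1}}\cdots T_{i_{k}},\qquad K_{\ii}=S_{i_{1}}\circ\dots\circ S_{i_{k}}(K).
\]
The sets $K_{\ii}$ are called \emph{cylinders}. Each point of $K$ belongs to arbitrarily small cylinders.

Lebesgue outer measure on $\R$ is denoted by $\lambda$. For a self-similar $1$-set $K$ we let $\mu=\HH|_{K}/\HH(K)$. The scaling property of $\HH$ gives $\mu(K_{\ii})=r_{\ii}$, however the cylinders overlap. In particular, the support of $\mu$ is $K$.

\begin{defn}
The orthogonal projection onto a line through the origin is an \emph{interval projection} of $K$ if it maps $K$ onto an interval, possibly a single point.
\end{defn}

\subsection{Finiteness of interval projections}

The following two statements are proved in Section \ref{sec:proof}.

\begin{thm}\label{thm:main}
A self-similar $1$-set in $\R^{d}$ that lies in no affine hyperplane has only finitely many interval projections.
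\end{thm}

For homotheties and $d>2$, Farkas states this and sketches a proof by induction on $d$ at the end of \cite[Section 4]{Farkas}. In the plane we get a complete characterisation.

\begin{cor}\label{cor:plane}
A self-similar $1$-set $K\subseteq\R^{2}$ has infinitely many interval projections if and only if it is a line segment. In particular, there are only finitely many if
\begin{enumerate}
\item[(i)] the defining maps satisfy the SSC, or
\item[(ii)] the defining maps are homotheties and $K$ lies in no line.
\end{enumerate}
\end{cor}

Cases (i) and (ii) are the main results of Farkas \cite[Theorems 1.2 and 1.3]{Farkas}.

\section{Length of projections of self-similar sets}

This section contains the step where self-similarity is used. The lemma below is a special case of \cite[Theorem 1.3]{linim}, and we prove it in full. The ingredients, namely Vitali covers by cylinders, upper semicontinuity and the closed group generated by the $T_{i}$, all come from \cite{linim}. We keep the proof short by working at a maximum point.

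We use Vitali's covering theorem in the following form \cite[Theorem 1.10]{Falconer}. \emph{Let $E\subseteq\R^{d}$ be a Borel set and let $\mathcal{V}$ be a family of closed sets such that each point of $E$ lies in members of $\mathcal{V}$ of arbitrarily small positive diameter. Then there is a finite or infinite sequence of disjoint sets $C_{j}\in\mathcal{V}$ such that $\sum_{j}\diam C_{j}=\infty$ or $\HH(E\setminus\bigcup_{j}C_{j})=0$.}

Disjoint cylinders $C_{j}$ of a self-similar $1$-set $K$ satisfy $\sum_{j}\diam C_{j}=\diam K\cdot\sum_{j}\mu(C_{j})<\infty$. Applying the theorem to the cylinders inside a relatively open set $U\subseteq K$, we see that $U$ is a disjoint union of countably many cylinders and an $\HH$-null set.

\begin{lem}\label{lem:length}
Let $K\subseteq\R^{d}$ be a self-similar $1$-set and let $f:\R^{d}\to\R$ be affine. Then
\[
\lambda(f(A))=\lambda(f(K))\,\mu(A)\qquad\text{for every compact }A\subseteq K.
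\]
\end{lem}

\begin{proof}
We may assume that $f$ is linear. Let $G$ be the closure of the set of all $T_{\ii}$. It is a compact group, since it is closed under products and the inverse of an orthogonal map is a limit of its positive powers. For $T\in G$ put $\ell(T)=\lambda(fT(K))$. An open set containing $fT(K)$ also contains $fT'(K)$ for all $T'$ near $T$. So $\ell$ is upper semicontinuous, and it attains a maximum $c$ on $G$.

For any $T\in G$, the set $fT(K_{\ii})$ is a translate of $r_{\ii}\,fTT_{\ii}(K)$. Hence
\begin{equation}\label{eq:cyl}
\lambda(fT(K_{\ii}))=\ell(TT_{\ii})\,\mu(K_{\ii})\leq c\,\mu(K_{\ii}).
\end{equation}
The Lipschitz map $fT$ sends $\HH$-null sets to null sets. Summing \eqref{eq:cyl} over the decomposition above therefore gives $\lambda(fT(U))\leq c\,\mu(U)$ for every relatively open $U\subseteq K$. The same bound follows for a compact set $A\subseteq K$ by letting $U$ decrease to $A$.

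Now take any $T\in G$ with $\ell(T)=c$. For compact $A\subseteq K$ we have
\[
c\leq\lambda(fT(A))+\lambda(fT(K\setminus A))\leq c\,\mu(A)+c\,\mu(K\setminus A)=c,
\]
which forces
\begin{equation}\label{eq:equal}
\lambda(fT(A))=c\,\mu(A).
\end{equation}
Taking $A=K_{\ii}$ and comparing with \eqref{eq:cyl}, we get $\ell(TT_{\ii})=c$ for every word $\ii$. The maps $TT_{\ii}$ are dense in $TG=G$, so $\ell(I)=c$ by upper semicontinuity. Thus \eqref{eq:equal} holds with $T=I$ and $c=\lambda(f(K))$.
\end{proof}

\section{Isolated interval projections}

The next lemma replaces the geometric part of Farkas's proof, and it makes no reference to self-similarity. For a compact set $K\subseteq\R^{d}$, let $\F(K)$ be the set of functions $f:K\to\R$ that are restrictions of affine functions and satisfy $f(K)=[0,1]$.

\begin{lem}\label{lem:finite}
Let $\mu$ be a Borel probability measure with compact support $K\subseteq\R^{d}$. Suppose that
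\begin{equation}\label{eq:hyp}
\lambda(f(A))=\mu(A)\qquad\text{for all }f\in\F(K)\text{ and all compact }A\subseteq K.
\end{equation}
Then $\F(K)$ is finite.
\end{lem}

\begin{proof}
Give the finite-dimensional space of affine functions on $K$ the supremum norm. The set $\F(K)$ is bounded. It is also closed, because the image of a limit function is a compact dense subset of $[0,1]$. So if $\F(K)$ is infinite, there are $f_{n},f\in\F(K)$ with $f_{n}\neq f$ and $f_{n}\to f$. After passing to a subsequence,
\[
g_{n}=\frac{f_{n}-f}{\|f_{n}-f\|}\longrightarrow g,\qquad\|g\|=1.
\]
Replacing $f_{n},f$ by $1-f_{n},1-f$ if necessary, we may assume that $g$ is positive somewhere on $K$. Since $K$ is the support of $\mu$, the compact set $B=\{x\in K:g(x)\leq0\}$ has $\mu(B)<1$.

Fix $t\in[0,1]$ and let $A_{n}=\{x\in K:f_{n}(x)\leq t\}$. Then $f_{n}(A_{n})=[0,t]$, so applying \eqref{eq:hyp} to both $f$ and $f_{n}$ gives $\lambda(f(A_{n}))=\mu(A_{n})=t$. A nonempty compact subset of $[0,1]$ of measure $t$ has maximum at least $t$. Hence there is a point $x_{n}\in A_{n}$ with
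\[
f_{n}(x_{n})\leq t\leq f(x_{n}).
\]
It follows that $g_{n}(x_{n})\leq0$ and $|f(x_{n})-t|\leq\|f_{n}-f\|$. Any subsequential limit $x$ of $(x_{n})$ therefore satisfies $x\in B$ and $f(x)=t$.

As $t$ was arbitrary, $f(B)=[0,1]$. Now \eqref{eq:hyp} gives $\mu(B)=1$, a contradiction.
\end{proof}

\section{Interval projections of self-similar sets}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:length} gives \eqref{eq:hyp}, so $\F(K)$ is finite by Lemma \ref{lem:finite}. Suppose that the projection onto the line spanned by a unit vector $u$ is an interval projection, say $\{\langle u,x\rangle:x\in K\}=[a,b]$. Since $K$ lies in no hyperplane, $a<b$, and the function $x\mapsto(\langle u,x\rangle-a)/(b-a)$ belongs to $\F(K)$. For the same reason, an affine function is determined by its values on $K$. Hence different lines give different elements of $\F(K)$.
\end{proof}

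\begin{proof}[Proof of Corollary \ref{cor:plane}]
Every projection of a segment is an interval. Conversely, suppose that $K$ has infinitely many interval projections. By Theorem \ref{thm:main}, $K$ lies in a line $L$. Some interval projection is onto a line not perpendicular to $L$, and this projection restricts to an affine bijection between the two lines. So $K$ is a segment.

In case (ii), $K$ is clearly not a segment. In case (i), $m\geq2$ because $K$ is not a single point. Then the SSC makes $K$ disconnected, so again it is not a segment.
\end{proof}

\section{Examples}

In both examples the contraction ratios add up to $1$, so covering by cylinders gives $\HH(K)<\infty$. Both sets project onto a non-degenerate interval, so they are $1$-sets.

\begin{example}
Here is a planar system that has an interval projection but satisfies neither (i) nor (ii). Let
\[
S_{1}(x,y)=\tfrac{1}{3}(x,y),\qquad S_{2}(x,y)=\tfrac{1}{3}(x+1,1-y),\qquad S_{3}(x,y)=\tfrac{1}{3}(x+2,y+2).
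\]
On the first coordinate these maps act as $x\mapsto(x+j)/3$, $j=0,1,2$, so $K$ projects onto $[0,1]$. The map $S_{2}$ is not a homothety. The fixed points $(0,0)$ and $(1,1)$ lie in $K$ and $S_{1}(1,1)=S_{2}(0,0)$, so the SSC fails. Since $K$ also contains $S_{2}(1,1)=(2/3,0)$, it lies in no line, and Theorem \ref{thm:main} applies.
\end{example}

\begin{example}
The number of interval projections can be large in high dimensions. Let $d\geq2$, let $p_{0},\dots,p_{d}\in\R^{d}$ be affinely independent and let $S_{j}(x)=(x+dp_{j})/(d+1)$. For affine $f$, the set $f(K)$ is generated by the $d+1$ maps $t\mapsto(t+d\,f(p_{j}))/(d+1)$. It equals $[0,1]$ exactly when the images of $[0,1]$ under these maps tile $[0,1]$, that is, when $d\,f(p_{0}),\dots,d\,f(p_{d})$ is a permutation of $0,\dots,d$. Thus $\F(K)$ has $(d+1)!$ elements. Each interval projection accounts for one pair $f,1-f$, so there are $(d+1)!/2$ of them. For $d=2$ these are the three interval projections of the Sierpinski triangle noted in \cite{Farkas}.
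\end{example}

\end{document}
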